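\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\mathsf{CA}_0}
\newcommand{\Ztwo}{\mathsf{Z}_2}
\newcommand{\Refl}[2]{\Pi^1_{#1}\text{-}\mathsf{Ref}(#2)}
\newcommand{\Det}[2]{(\Sigma^0_{#1})_{#2}\text{-}\mathsf{Det}}
\newcommand{\plI}{\mathsf{I}}
\newcommand{\plII}{\mathsf{II}}
\newcommand{\plP}{\mathsf{P}}
\newcommand{\plQ}{\mathsf{Q}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\TJ}{\mathrm{TJ}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\leT}{\leq_{\mathrm{T}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the equivalences between determinacy and reflection in second-order arithmetic}
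\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pacheco and Yokoyama characterized reflection for $\ACA$, $\CA1$, $\CA2$ and $\Ztwo$ by the determinacy of finite differences of $\Sigma^0_1$, $\Sigma^0_2$ and $\Sigma^0_3$ sets.
The known proofs for $\CA2$ depend on the $\mu$-calculus or on iterated inductive definitions, and the proof for $\Ztwo$ depends on two theorems of Montalb\'an and Shore.
We prove all four equivalences, over $\ACA$, from textbook facts.
A single game yields reflection for both $\CA2$ and $\Ztwo$.
For the converse, we give a short proof that $\Ztwo$ proves determinacy at each finite level of the difference hierarchy over $\Sigma^0_3$.
\end{abstract}

This paper gives a short, self-contained proof of a theorem of Pacheco and Yokoyama \cite{PY}.
Write $\Det kn$ for the determinacy of games on $\N$ whose payoff lies at level $n$ of the difference hierarchy over $\Sigma^0_k$, and $\Det kn^*$ for its restriction to games on $\{0,1\}$.
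Write $\Refl mT$ for the assertion that all $\Pi^1_m$ theorems of $T$ are true.
\begin{theorem}[\cite{PY}]\label{thm:main}
The following equivalences are provable in $\ACA$:
\begin{enumerate}
\item $\Refl2{\ACA}\leftrightarrow\forall n.\Det1n^*$;
\item $\Refl3{\CA1}\leftrightarrow\forall n.\Det1n$;
\item $\Refl3{\CA2}\leftrightarrow\forall n.\Det2n$;
\item $\Refl3{\Ztwo}\leftrightarrow\forall n.\Det3n$.
\end{enumerate}
\end{theorem}

Items (1) and (2) continue the work of Steel \cite{Steel}, Tanaka \cite{Tanaka}, and Nemoto \emph{et al.} \cite{NMT} on open games and their differences.
The difficulty lies in (3) and (4).
Ko{\l}odziejczyk and Michalewski \cite{KM} obtained (3) over $\CA2$ from the analysis of the $\mu$-calculus by M\"ollerfeld \cite{Mol} and by Heinatsch and M\"ollerfeld \cite{HM}.
The argument in \cite{PY} passes instead through the iterated inductive definitions of MedSalem and Tanaka \cite{MT08}.
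Item (4) is deduced in \cite{PY} from two theorems of Montalb\'an and Shore \cite{MS12,MS14}: $\CA{n+2}$ proves $\Det3n$, and $\Det3n$ yields $\beta$-models of $\Delta^1_{n+2}$-comprehension.
The second theorem uses the fine structure of $L$.
Aguilera and Kouptchinsky \cite{AK} have extended both theorems, and item (4), to higher-order arithmetic.
We assume none of these results.

Our main simplification is that the implications from determinacy to reflection in (3) and (4) come from one lemma, Lemma \ref{lem:compare}.
Its proof uses a game in which both players play theories, a method due to Friedman \cite{Friedman} and refined by Martin \cite{Martin} and Welch \cite{Welch}.
As in \cite{MS12}, a player loses if a certain set of least witnesses has no minimum.
We make two changes.
First, we replace $L$ by a hierarchy in which each stage records the theory of the earlier stages and a leftmost path.
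Second, we use the minima only as bounds on the quantifiers of finitely many formulas, in the manner of the strong cuts of Kirby and Paris \cite{KP}.
Admissible sets, fine structure and inductive definitions are then unnecessary.
Whether the game needs $\Sigma^0_2$ or $\Sigma^0_3$ sets depends only on the sorts of the free variables in those formulas.

The second simplification concerns the proof of $\Det3n$ in $\Ztwo$.
We follow the plan of \cite{MS12}, which goes back to Martin and Davis \cite{Martin,Davis}: our derived valuations correspond to the relations $P^s$ of \cite{MS12}, and our decompositions to its local witnesses.
By allowing trees with dead ends and isolating one property that is symmetric in the players, we reduce the proof to a few short lemmas.
Neither simplification recovers the optimal level-by-level bounds of \cite{MS12,MS14}, which Theorem \ref{thm:main} does not require.

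Section \ref{sec:prelim} fixes definitions and proves the elementary facts about games that we need.
Section \ref{sec:chains} derives reflection from finite sequences of sets, by a version of the compactness argument of \cite{PY}, and proves (1) and (2).
Section \ref{sec:pi12} contains the main lemma and the proof of (3).
Section \ref{sec:z2} proves (4).

\section{Preliminaries}\label{sec:prelim}
\subsection{Reverse Mathematics}
Our notation follows \cite{Simpson}.
The word ``finite'' refers to the numbers $\N$ of the ground model, so formulas, proofs and sequences may have nonstandard length.
We identify functions with their graphs, write $f[k]$ for the first $k$ values of $f$, and write $\TJ$ for the Turing jump.
We take $\ACA$, $\CA1$ and $\CA2$ to be finitely axiomatized.
We use the following facts from \cite{Simpson}.
\begin{itemize}
\item $\ACA$ proves the completeness theorem, the Kleene normal form theorem, and that a tree has no path iff its Kleene--Brouwer ordering is a well-order (Sections IV.3 and V.1).
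\item $\CA1$ proves that every set belongs to a coded $\beta$-model, and that such models satisfy $\mathsf{ATR}_0$ and hence open determinacy (Sections VII.2 and V.8).
\item $\CA2$ proves $\Sigma^1_2$ choice (Section VII.6).
\item $\Ztwo+\mathsf{DC}$, where $\mathsf{DC}$ is the full scheme of dependent choice, is $\Pi^1_4$-conservative over $\Ztwo$ (Section VII.6).
The proof, by relativization to the sets constructible from a parameter, is a primitive recursive transformation of derivations.
\end{itemize}

The system $\ACA'$ adds to $\ACA$ the existence of all finite iterates of the Turing jump.
In it, every countable structure has a satisfaction relation for any given finite set of formulas.
So a finite set of sentences which holds in a countable structure is consistent.
In $\mathsf{ATR}_0$, every countable structure $M$ has a unique full satisfaction relation, and hence a theory $\Th(M)$.

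Fix an arithmetical formula $\theta$ such that $\forall Z\,\theta(e,U,Y,Z)$ is a universal $\Pi^1_1$ formula.
Then $\exists Y\forall Z\,\theta(e,U,Y,Z)$ is a universal $\Sigma^1_2$ formula.
A \emph{witness} for a $\Sigma^1_1$ or $\Sigma^1_2$ sentence is a witness for its first quantifier.

We need canonical witnesses.
Given $Y$, list the trees primitive recursive in $Y$.
Let $K(Y)$ be a tree, uniformly computable from $Y$, whose paths are the functions with the following columns: column $0$ is the characteristic function of $Y$, and column $e+1$ is either $0$ followed by a path through the $e$th tree, or $1,0,0,\dots$.
In $\CA1$, the tree $K(Y)$ has a leftmost path $J(Y)$, which is computable from the $\Sigma^1_1(Y)$ set of nodes that extend to paths.
Column $e+1$ of $J(Y)$ starts with $0$ whenever the $e$th tree has a path.
Hence \emph{$J(Y)$ computes a witness for every true $\Sigma^1_1(Y)$ sentence}.
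In particular it computes $\TJ(Y)$.

\subsection{Reflection Principles}\label{sec:ref}
The principle $\Refl mT$ says that every $\Pi^1_m$ sentence with a proof in $T$ satisfies the $\Pi^1_m$ truth predicate.
As in \cite{PY}, these sentences are in normal form, with a $\Sigma^0_2$ or $\Pi^0_2$ matrix.

Let $\varphi(n)$ be $\Pi^1_m$.
To derive $\forall n.\varphi(n)$ from $\Refl mT$, it suffices to construct $T$-proofs of the instances $\varphi(n)$ primitive recursively in $n$.
This can be done whenever there is a formula $\chi$ for which $T$ proves $\chi(0)$, $\forall n(\chi(n)\to\chi(n+1))$ and $\forall n(\chi(n)\to\varphi(n))$.

\subsection{Determinacy Axioms}
Players $\plI$ and $\plII$ alternately choose numbers, producing a play $f$.
A $(\Sigma^0_k)_n$ game is given by uniformly $\Sigma^0_k$ sets $B_0\subseteq\dots\subseteq B_n$, with set parameters allowed, where $B_n$ contains all plays.
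Player $\plI$ wins iff the least $l$ with $f\in B_l$ is even.

Every finite Boolean combination of uniformly $\Sigma^0_k$ sets $A_0,\dots,A_{m-1}$ has this form.
To see this, code subsets of $\{0,\dots,m-1\}$ in binary, and let $t(f)$ code $\{i\mid f\in A_i\}$.
Choose a strictly decreasing $\rho\colon\{0,\dots,2^m-1\}\to\N$ such that $\rho(t)$ is even iff the truth table assigns $t$ to $\plI$.
The set $B_l=\{f\mid\rho(t(f))\leq l\}$ is $\Sigma^0_k$, since $f\in B_l$ iff there is $t$ with $\rho(t)\leq l$ and $f\in\bigcap_{i\in t}A_i$.

The formula $\Det kn$ is $\Pi^1_3$.
In a $(\Sigma^0_1)_n$ game, let $r(p)$ be the least $l$ such that $l=n$ or the position $p$ already witnesses membership in $B_l$.
Then $r$ never increases along a play, and the parity of its limit decides the winner.
Thus both winning sets are $\Pi^0_2$.
By K\"onig's lemma, being a winning strategy in such a game on $\{0,1\}$ is arithmetical, so $\Det1n^*$ is $\Pi^1_2$.

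The next two propositions are uniform versions of known arguments; see \cite{Steel,Tanaka,NMT,PY}.

\begin{proposition}\label{prop:open}
Over $\ACA$, $\Refl2{\ACA}$ implies $\forall n.\Det1n^*$, and $\Refl3{\CA1}$ implies $\forall n.\Det1n$.
\end{proposition}
\begin{proof}
$\CA1$ proves that every sequence of open or closed games has a sequence of winning strategies: take the first ones in a coded $\beta$-model containing the games.
$\ACA$ proves the same for games on $\{0,1\}$.
There the open player, if able to force a win within a bounded number of moves, plays to decrease the least such bound.
Otherwise the closed player keeps to positions with no such bound.

Let $\chi(i)$ say that in every $(\Sigma^0_1)_n$ game, for every $n$, there is a sequence assigning a winner and a winning strategy to each position $p$ with $r(p)\leq i$.
Suppose this has been done for the positions with $r(p)<i$.
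From a position with $r(p)=i$, stop the game as soon as $r$ drops, and award it to the winner already assigned.
The resulting games are open or closed, so the assignment extends to these positions.
Thus $\CA1$, or $\ACA$ for games on $\{0,1\}$, proves $\chi(0)$ and $\forall i(\chi(i)\to\chi(i+1))$.
Now apply Section \ref{sec:ref}.
\end{proof}

For a set $H$ of pairs and an ordering $\prec$, put $H_a=\{m\mid(a,m)\in H\}$ and $H_{\prec a}=\{(b,m)\in H\mid b\prec a\}$.

\begin{proposition}\label{prop:rec}
Let $\prec$ be a well-order and $\psi$ a formula, possibly with parameters.
Over $\ACA$, there is $H$ with $H_a=\{m\mid\psi(a,m,H_{\prec a})\}$ for all $a$ in the field of $\prec$, in each of the following cases:
\begin{enumerate}
\item $\psi$ is $\Pi^0_1$, $\prec$ is finite, and $\forall n.\Det1n^*$ holds;
\item $\psi$ is $\Sigma^1_1$, $\prec$ is finite, and $\forall n.\Det1n$ holds;
\item $\psi$ is $\Sigma^1_1$, and all $\Sigma^0_2$ games are determined.
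\end{enumerate}
\end{proposition}
\begin{proof}
Write $\psi(a,m,Y)$ as $\exists f\forall k\,R(a,m,Y[k],f[k])$, omitting $f$ throughout in case (1).
We define games $G(a,m)$ with two roles, Pro and Con.
At the start of round $k$, Pro loses if $R(a,m,s[k],f[k])$ fails.
Otherwise Pro chooses $f(k)$ and a bit $s(k)$, which is taken to be $0$ unless $k$ is a pair $(b,i)$ with $b\prec a$.
If $k$ is such a pair, Con may challenge the bit.
The players then start $G(b,i)$, keeping their roles if $s(k)=1$ and exchanging them otherwise.
Since $\prec$ is well-founded, a play has finitely many challenges.
If nobody loses at a finite stage, the last Pro wins.

In the combined game, $\plI$ names a pair $(a,m)$ in unary, and loses by never finishing.
Then $\plII$ chooses a role, and $G(a,m)$ is played.
At each position, call \emph{leader} the player who wins if there is no further choice of role, challenge or loss.
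The leader changes finitely often, and the final leader wins, so the payoff is $\Sigma^0_2$.
If $\prec$ has $n$ elements, there are at most $n+2$ changes, so the payoff is a finite Boolean combination of open sets.
In case (1) all moves are bits.
Hence the game is determined.

A winning strategy for $\plI$ would win some $G(a,m)$ in both roles, which is impossible.
So $\plII$ has a winning strategy $\tau$.
Let $H$ be the set of pairs for which $\tau$ chooses Pro.
Then $\tau$ wins $G(b,i)$ as Pro if $(b,i)\in H$, and as Con otherwise.
If $\psi(a,m,H_{\prec a})$ holds, Pro wins $G(a,m)$ by playing $H_{\prec a}$ and a witness $f$, and answering a challenge with $\tau$.
If it fails, Con wins by challenging the first bit that disagrees with $H_{\prec a}$ and then following $\tau$; if there is no such bit, $R$ eventually fails.
So $H$ is as required.
\end{proof}

\section{Sequences of sets and reflection}\label{sec:chains}
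Let $i\leq2$.
An \emph{$i$-chain over $X$} is a sequence $X_0,\dots,X_n$ with $X\leT X_0$ such that, for all $j<n$:
\begin{itemize}
\item[(C0)] $\TJ(X_j)\leT X_{j+1}$;
\item[(C1)] if $i\geq1$, every true $\Sigma^1_1(X_j)$ sentence has a witness computable from $X_{j+1}$;
\item[(C2)] if $i=2$, every $\Sigma^1_2(X_j)$ sentence with a witness computable from $X_n$ has one computable from $X_{j+1}$.
\end{itemize}

\begin{theorem}\label{thm:chains}
Over $\ACA$, suppose that there are arbitrarily long $i$-chains over every set.
Then $\Refl2{\ACA}$ holds if $i=0$, and $\Refl3{\CA i}$ holds if $i=1,2$.
\end{theorem}
\begin{proof}
By (C0) we have $\ACA'$.
Let $\varphi=\forall X\exists Y\forall Z\,\eta(X,Y,Z)$ be false, with $Z$ absent if $i=0$, and fix a counterexample $X$.
It suffices to find a model of the relevant system in which $\varphi$ fails.

Add predicates $X,X_0,X_1,\dots$ to first-order arithmetic.
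In this language, quantifiers over the sets computable from $X_j$ are expressed by quantifying over indices.
Consider Peano arithmetic in the extended language, together with the following axioms for all $j<k$:
\begin{enumerate}
\item $X\leT X_0$ and $\TJ(X_j)\leT X_{j+1}$;
\item $\forall Y\leT X_j\ \exists Z\leT X_{j+1}\ \neg\eta(X,Y,Z)$;
\item if $i\geq1$: for all $e$ and all $U,Y\leT X_j$,
\[\forall Z\leT X_{j+1}\ \theta(e,U,Y,Z)\ \to\ \forall Z\leT X_k\ \theta(e,U,Y,Z);\]
\item if $i=2$: for all $e$,
\begin{multline*}
\exists Y\leT X_k\ \forall Z\leT X_{k+1}\ \theta(e,X_j,Y,Z)\\
\to\ \exists Y\leT X_{j+1}\ \forall Z\leT X_{j+2}\ \theta(e,X_j,Y,Z).
\end{multline*}
\end{enumerate}
Each finite part of this theory holds in $\N$ expanded by $X$ and a long enough $i$-chain.
So the theory is consistent and has a countable model.
Take as second-order part the sets which, in that model, are computable from some $X_j$.

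The resulting structure satisfies $\ACA$ by (1), and $\neg\varphi$ by (2).
By (3), a $\Pi^1_1$ formula with parameters computable from $X_j$ is equivalent in it to a formula arithmetical in $X_{j+1}$.
By (3) and (4), a $\Sigma^1_2$ formula with such parameters is equivalent to a formula arithmetical in $X_{j+2}$.
So the structure satisfies $\CA i$ when $i\geq 1$.
\end{proof}

\begin{corollary}
Items (1) and (2) of Theorem \ref{thm:main} hold.
\end{corollary}
\begin{proof}
Reflection implies determinacy by Proposition \ref{prop:open}.
Conversely, apply Proposition \ref{prop:rec} along $\{0,\dots,n\}$, writing $X_j=X\oplus H_{<j}$.
For (1), let $H_j$ be the complement of $\TJ(X_j)$; this gives a $0$-chain.
For (2), let $H_j$ be the set of nodes of $K(X_j)$ that extend to paths; this gives a $1$-chain.
Theorem \ref{thm:chains} applies.
\end{proof}

\section{The $\CA2$ Case}\label{sec:pi12}
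This section is devoted to item (3).
\begin{theorem}\label{thm:pi12}
$\ACA$ proves $\Refl3{\CA2}\leftrightarrow\forall n.\Det2n$.
\end{theorem}
\noindent We begin with the implication from left to right.
The tools for both directions will be used again for $\Ztwo$.

\subsection{Games on Trees}\label{sec:trees}
Fix a payoff.
The letters $\plP$ and $\plQ$ denote the two players in either order, and $\Win_\plP$ is the set of infinite plays won by $\plP$.
A \emph{game tree} $S$ is a set of positions which contains a root, consists of extensions of the root, and contains every position between the root and any of its members.
Dead ends are allowed, and a player who cannot move loses.
We write $[S]$ for the set of infinite plays through $S$, and $S_q$ for the part of $S$ with root $q$.
A player \emph{wins $S$} if that player has a winning strategy in the game on $S$.
A \emph{$\plP$-restriction} of $S$ is a subtree with the same root which, at each of its positions where $\plQ$ is to move, keeps all the moves available in $S$.

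\begin{definition}
A \emph{$\plP$-decomposition} of $S$ is a $\plP$-restriction $W$ of $S$ together with a sequence of pairwise disjoint trees $R^d\subseteq W$, called \emph{pieces} and indexed by their roots, such that:
\begin{itemize}
\item[(D1)] $R^d$ is a $\plQ$-restriction of $W_d$, that is, in $W$ only $\plQ$ can leave a piece;
\item[(D2)] outside the pieces, $\plP$ is never without a move in $W$;
\item[(D3)] $[W]\setminus\bigcup_d[R^d]\subseteq\Win_\plP$.
\end{itemize}
A \emph{valuation} is a definable map $v$ from game trees to players such that, for both choices of $\plP$, we have $v(S)=\plP$ whenever $S$ has a $\plP$-decomposition all of whose pieces have value $\plP$.
\end{definition}

Let $w_\plP(S)$ be $\plP$ if $\plP$ wins $S$, and $\plQ$ otherwise.

\begin{lemma}\label{lem:win}
$\CA2$ proves that $w_\plP$ is a valuation.
\end{lemma}
\begin{proof}
Suppose that $\plP$ wins every piece of a $\plP$-decomposition.
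Choose winning strategies by $\Sigma^1_2$ choice.
A piece can be entered only at its root, so $\plP$ wins $S$ by following these strategies inside the pieces and staying in $W$ elsewhere.

Now suppose that $\plP$ wins no piece of a $\plQ$-decomposition, but wins $S$ by a strategy $\sigma$.
We build a play in $W$ that follows $\sigma$.
Outside the pieces we can continue by (D2).
From the root of a piece there is a finite continuation following $\sigma$ that leaves the piece, since otherwise $\sigma$ would win the piece.
Take the first such continuation.
The resulting play lies in no $[R^d]$, so $\plQ$ wins it by (D3), a contradiction.
\end{proof}

\begin{lemma}\label{lem:everywhere}
Let $v$ be a valuation with $v(S)=\plP$, and suppose that the set $\{q\mid v(S_q)=\plP\}$ exists.
Then $S$ has a $\plP$-restriction $W$ with $v(W_q)=\plP$ for all $q\in W$.
\end{lemma}
\begin{proof}
Let $W$ consist of the $q\in S$ such that $v(S_p)=\plP$ for all $p\subseteq q$ in $S$.
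Suppose that $\plQ$ can move from $q\in W$ to $r\notin W$.
Then $\{q\}\cup S_r$, with the single piece $S_r$, is a $\plQ$-decomposition of $S_q$.
This gives $v(S_q)=\plQ$, which is false.
So $W$ is a $\plP$-restriction.

For $q\in W$, the tree $W_q$ and the trees $S_r$, for $r$ minimal in $S_q\setminus W$, partition $S_q$ and form a $\plQ$-decomposition of it.
Each such $S_r$ has value $\plQ$, while $S_q$ does not.
Hence $v(W_q)=\plP$.
\end{proof}

Applying this to $w_\plQ$ gives closed determinacy: if $[S]\subseteq\Win_\plP$ and $\plQ$ does not win $S$, then $\plP$ always has a move in $W$, and wins by staying there.

Let $F$ be a $\Sigma^0_2$ set and $\plQ$ a player.
There is a set $V$ of positions such that a play is outside $F$ iff it visits $V$ infinitely often.
By postponing visits, we may assume that every position in $V$ is reached by a move of $\plQ$.
Let $\cut(W)$ consist of the positions of $W$ that have not visited $V$ strictly after the root of $W$.
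Then \emph{$\cut(W)$ is a $\plQ$-restriction of $W$, and $[\cut(W)]\subseteq F$.}

The following proof is Wolfe's argument \cite{Wolfe}.
For the provability of each level in $\CA2$, see also \cite{MT07,HM}.

\begin{lemma}\label{lem:wolfe}
Over $\ACA$, $\Refl3{\CA2}$ implies $\forall n.\Det2n$.
\end{lemma}
\begin{proof}
Let $\chi(n)$ say that $(\Sigma^0_2)_n$ games on all game trees are determined.
By Section \ref{sec:ref}, it suffices to prove $\chi(0)$ and $\forall n(\chi(n)\to\chi(n+1))$ in $\CA2$.
The former is closed determinacy.

Assume $\chi(n)$, let $B_0\subseteq\dots\subseteq B_{n+1}$ be given, and put $F=B_n$.
One player, say $\plP$, wins all plays outside $F$, and on $F$ the payoff agrees with a $(\Sigma^0_2)_n$ payoff.
Suppose that $\plQ$ does not win $S$.
By Lemma \ref{lem:everywhere}, there is a $\plP$-restriction $W$ such that $\plQ$ wins no $W_q$.
Then $\plQ$ does not win $\cut(W_q)$ either, so $\plP$ wins it by $\chi(n)$.
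The trees $\cut(W_q)$, where $q$ is the root or belongs to $W\cap V$, partition $W$.
They form a $\plP$-decomposition, since a play that changes piece infinitely often is outside $F$.
By Lemma \ref{lem:win}, $\plP$ wins $S$.
\end{proof}

\subsection{Towers}
For the rest of this section, assume $\ACA+\forall n.\Det2n$ and fix a set $X$.
By Proposition \ref{prop:rec}, we have $\Sigma^1_1$ recursion along well-orders, and in particular $\CA1$.
All inductions below are arithmetical in the satisfaction relations of the structures involved.

We consider two-sorted structures $M$ consisting of $(\N,0,1,+,\cdot,<,X)$, a possibly empty linear order of \emph{stages}, and a function $h$ that gives each stage $a$ a \emph{label} $h_a\colon\N\to\N$.
We write $M|a$ for the substructure with only the stages below $a$.
A structure is \emph{pointwise definable} if all its elements are definable without parameters.
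The following notion imitates the pointwise definable levels of $L$; compare \cite{BP,Friedman}.

\begin{definition}
$M$ is a \emph{tower} if:
\begin{itemize}
\item[(T1)] every nonempty set of stages definable with parameters has a least element;
\item[(T2)] for every stage $a$, the label $h_a$ is a path through $K(\Th(M|a))$;
\item[(T3)] $M$ and all the structures $M|a$ are pointwise definable.
\end{itemize}
A tower is \emph{true} if its stages are well-ordered and $h_a=J(\Th(M|a))$ for all $a$.
\end{definition}

The theory of a pointwise definable structure uniformly computes a copy of the structure with its satisfaction relation, namely the term model whose elements are definitions.
Being the theory of a tower is a $\Pi^0_2(X)$ property.
Indeed, it says that the theory is complete and consistent, that its existential sentences have definable witnesses, that every number of the term model is a numeral, and that the term model has the right arithmetic diagram, has linearly ordered stages, and satisfies (T1)--(T3).
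Each of these conditions is $\Pi^0_2(X)$.

By (T2) and (T3), for all stages $a$ and all stages $b>a$ of a tower,
\begin{equation}\label{eq:jump}
\TJ(h_a)\leT\Th(M)\qquad\text{and}\qquad\TJ(h_a)\leT\Th(M|b)\leT h_b.\tag{$*$}
\end{equation}
In particular, distinct stages have distinct labels.

Let $M$ and $N$ be towers.
A stage $a$ of $M$ \emph{matches} a stage $b$ of $N$ if their labels are equal.
This relation is $\Pi^0_1$ in the two theories.
If $a$ matches $b$, then $\Th(M|a)=\Th(N|b)$ by (T2), so $M|a\cong N|b$ by (T3), and the isomorphism preserves labels.
Therefore matching is an isomorphism between an initial segment of $M$ and one of $N$.
We identify these segments, and call the resulting structure the \emph{common part} of $M$ and $N$.

\subsection{Comparing Two Towers}
A \emph{bound} of a tower is a stage or the symbol $\infty$, which lies above all stages and is coded by a number when used as a parameter.
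Consider formulas
\[\varphi_j(\bar u,x,z_0,\dots,z_{j-1})\qquad(j<n),\]
where $x$ is a stage variable, the $z_i$ range over bounds, and $\bar u$ is a tuple of number and stage variables depending on $j$.
Given bounds $a_i$ of $M$ and $b_i$ of $N$, we write $\varphi_j^M(\bar u,x)$ for $M\models\varphi_j(\bar u,x,a_0,\dots,a_{j-1})$, and define $\varphi^N_j$ in the same way from the $b_i$.

\begin{lemma}\label{lem:compare}
Suppose that the tuples $\bar u$ contain only number variables, or that $\forall m.\Det3m$ holds.
Then there are a true tower $M$, a tower $N$, and bounds $a_j$ of $M$ and $b_j$ of $N$, for $j<n$, such that the common part $C$ has the following properties.
\begin{itemize}
\item[(a)] $C$ has a stage, but no last stage.
If $d\in C$ and $g$ is a partial function, definable in $N$ with parameters, from tuples of numbers and stages $\leq d$ to stages of $C$, then the range of $g$ is bounded in $C$.
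\item[(b)] If $\varphi_j^M$ and $\varphi_j^N$ agree on $C$, then for all $\bar u$ in $C$,
\[\exists x\in C\ \varphi_j^M(\bar u,x)\iff\exists x<a_j\ \varphi_j^M(\bar u,x)\iff\exists x<b_j\ \varphi_j^N(\bar u,x).\]
\end{itemize}
\end{lemma}
\begin{proof}
\emph{The game.}
The players alternately play bits, so that each produces a set of sentences.
The checks below are then made in order, each one first for $\plI$ and then for $\plII$.
The first player to fail a check loses.
If no check is failed, $\plI$ wins.
Here $M$ denotes the tower of the player being checked, $N$ that of the opponent, and $C$ their common part.
\begin{itemize}
\item[(1)] The player has produced the theory of a tower.
\item[(2)] No stage $b$ of $N$ has $\Th(N|b)=\Th(M)$.
Moreover, whenever $\Th(N|b)=\Th(M|a)$, the label of $b$ is not to the left of the label of $a$.
\item[($3_j$)] For $j=0,\dots,n-1$ in turn: let $\mu^M(\bar u)$ be the least $x$ with $\varphi_j^M(\bar u,x)$, if there is one, and define $\mu^N$ similarly.
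The set
\[E_j=\{\mu^M(\bar u)\mid\bar u\text{ in }C,\text{ and }\mu^N(\bar u)\text{ is undefined or does not match }\mu^M(\bar u)\}\]
is empty or has a least element.
Put $a_j=\min E_j$, with $\min\emptyset=\infty$.
The same check for the opponent defines $b_j$.
\end{itemize}

Checks (1) and (2) are $\Pi^0_2$.
Put $k=2$ if the tuples $\bar u$ contain only number variables, and $k=3$ otherwise.
Given the earlier bounds, $E_j$ is $\Sigma^0_{k-1}$ in the play: failing to match is $\Sigma^0_1$, and quantifying over stages of $C$ amounts to quantifying over matching pairs.
So ``$a_j=\min E_j$'' is $\Sigma^0_k$.
The statement that the first $i$ checks of type (3) are passed asserts that a finite sequence of such minima exists, so it is $\Sigma^0_k$ too.
Thus the payoff is a finite Boolean combination of $\Sigma^0_k(X)$ sets, and some player $\plP$ has a winning strategy.

\emph{A tower containing a winning strategy.}
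By the normal form theorem, there are linear orders $L_\sigma$, uniformly computable from $X\oplus\sigma$, such that $\sigma$ is winning for $\plP$ iff $L_\sigma$ is a well-order.
Fix one such well-order $\alpha$, and add a top element $t$.
Define a structure $M$ on these stages by the recursion $h_a=J(\Th(M|a))$.
Proposition \ref{prop:rec} allows this, because the set of nodes of $K(\Th(M|a))$ that extend to paths is $\Sigma^1_1$ in the corresponding sets for earlier stages.

Suppose first that $M$ is not a tower.
Then (T3) fails.
Let $M'$ be the shortest initial segment of $M$, possibly $M$ itself, that is not pointwise definable.
If a stage $a$ is definable in $M'$, so are all earlier stages, since $M|a$ is pointwise definable.
Hence the definable elements of $M'$ form a true tower $C=M|c$, where $c$ is a stage of $M'$.
They are closed under taking least witnesses, so $C$ is an elementary substructure of $M'$.
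We take $C$ for both towers and $\infty$ for all bounds, which makes (b) trivial.
For (a), the stage $c$ witnesses in $M'$ that there is a stage, that there is one above $d$, and that $g$ is bounded.
By elementarity the same holds in $C$.

So assume that $M$ is a tower, and hence a true one.
We argue as in Shoenfield's absoluteness theorem.
The theory of $M|t$ computes $X$ and a copy of $\alpha$.
The existence of a strategy $\sigma$ together with an embedding of $L_\sigma$ into this copy is therefore a true $\Sigma^1_1(\Th(M|t))$ sentence.
So $\plP$ has a winning strategy $\sigma\leT h_t$.

\emph{Playing the tower against the strategy.}
Let $\plQ$ play $\Th(M)$ against $\sigma$.
As $\sigma$ wins, it produces the theory of a tower $N$, and $\Th(N)\leT\Th(M)$.
Player $\plQ$ passes check (2).
Indeed, the labels of $M$ are leftmost, and $\Th(N|b)=\Th(M)$ would give $\TJ(\Th(M))\leT\Th(N)\leT\Th(M)$ by \eqref{eq:jump}.
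Since $M$ is well-ordered, $\plQ$ cannot fail a check of type (3) either.
It follows that no check is failed, so all the bounds are defined and $\plP=\plI$.
Moreover $\Th(N)\neq\Th(M)$.
Otherwise $\plII$ would merely be repeating the moves of $\plI$, and we would have $\Th(M)\leT\sigma\leT h_t$, contrary to \eqref{eq:jump}.

We claim that $N\setminus C$ is nonempty and has no least stage.
If not, $C$ is $N$ or some $N|b$.
As $M$ is well-ordered, $C$ is also $M$ or some $M|a$.
We have excluded $M=C=N$.
If $M=N|b$ or $N=M|a$, the first half of check (2) fails for one player.
If $M|a=C=N|b$, then $a$ and $b$ have different labels, so the second half fails for one player.
This proves the claim.

Let $A$ be a set of stages of $C$ that is definable in $N$ with parameters.
Every stage of $N\setminus C$ is a strict upper bound of $A$.
By (T1) there is a least strict upper bound, and by the claim it lies in $C$.
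Taking for $A$ the empty set, a singleton, or the range of $g$, we obtain (a).

For (b), suppose that $\varphi_j^M$ and $\varphi_j^N$ agree on $C$, and let $\bar u$ be in $C$.
If there is a witness $x\in C$, then $\mu^M(\bar u)$ and $\mu^N(\bar u)$ are the same stage of $C$.
If there is none, then $\mu^M(\bar u)$, when defined, lies outside $C$ and matches nothing.
So $E_j$ consists exactly of those values $\mu^M(\bar u)$ that lie outside $C$.
Hence $\mu^M(\bar u)<a_j$ iff $\mu^M(\bar u)\in C$.
The same argument applies to $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi12}]
By Lemma \ref{lem:wolfe} and Theorem \ref{thm:chains}, it remains to construct a $2$-chain $X_0,\dots,X_n$ over $X$.
Let $\psi(e,p,x)$ say that $p\leq x$, that the stage $x$ has a successor $x+1$, and that
\[\exists Y\leT h_x\ \forall Z\leT h_{x+1}\ \theta(e,h_p,Y,Z).\]
In a true tower, $h_{x+1}$ computes witnesses for all true $\Sigma^1_1(h_x)$ sentences.
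So there the displayed formula says that $h_x$ computes a witness for $\exists Y\forall Z\,\theta(e,h_p,Y,Z)$.

Define partial terms $\delta_j(z_0,\dots,z_{j-1})$ as follows: $\delta_0$ is the least stage, and $\delta_{j+1}$ is the least stage $d>\delta_j$ such that
\[\forall e\,\bigl(\exists x<z_j\ \psi(e,\delta_j,x)\to\exists x<d\ \psi(e,\delta_j,x)\bigr).\]
Let $\varphi_j(e,x,z_0,\dots,z_{j-1})$ say that $\delta_j$ exists and $\psi(e,\delta_j,x)$ holds.
Since $e$ is a number variable, Lemma \ref{lem:compare} applies.

We show by induction that $\delta_j$ denotes the same stage $d_j\in C$ in $M$ and in $N$.
This is clear for $j=0$.
If it holds for $j$, then $\varphi_j^M$ and $\varphi_j^N$ agree on $C$, because $C$ is closed under successors.
Let $g(e)$ be the least $x\in C$ with $\psi(e,d_j,x)$, if there is one.
By (b), $g(e)$ is also the least witness below $a_j$ in $M$, and the least witness below $b_j$ in $N$.
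So $g$ is definable in $N$, and its range is bounded in $C$ by (a).
In both towers, $\delta_{j+1}$ therefore denotes the least stage of $C$ above $d_j$ and all values of $g$.

Put $X_j=h_{d_j}$.
Then $X\leT X_0$, and (C0) and (C1) hold because $M$ is true.
If $X_n$ computes a witness for $\exists Y\forall Z\,\theta(e,X_j,Y,Z)$, then $\psi(e,d_j,d_n)$ holds.
So $\psi(e,d_j,x)$ holds for some $x<d_{j+1}$, and $X_{j+1}$ computes a witness.
This is (C2).
\end{proof}

\section{Differences of $\Sigma^0_3$ sets and reflection for $\Ztwo$}\label{sec:z2}
It remains to prove item (4).
\begin{theorem}\label{thm:z2}
$\ACA$ proves $\Refl3{\Ztwo}\leftrightarrow\forall n.\Det3n$.
\end{theorem}
\noindent One direction is a second application of Lemma \ref{lem:compare}.

\begin{lemma}\label{lem:z2ref}
Over $\ACA$, $\forall n.\Det3n$ implies $\Refl3{\Ztwo}$.
\end{lemma}
\begin{proof}
Fix a $\Ztwo$-proof of $\forall X\exists Y\forall Z\,\eta(X,Y,Z)$ and a set $X$.
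Translate second-order arithmetic into the language of towers by replacing each set variable with a pair $(x,e)$, standing for the $e$th set recursively enumerable in $h_x$.
Take the translations of the finitely many formulas to which the proof applies comprehension, written using $\neg$, $\land$ and $\exists$.
List their subformulas that begin with a stage quantifier, in order of length, as $\exists x\,\psi_j(\bar u,x)$ for $j<n$.
For any subformula $\psi$, obtain $\psi^*$ by bounding the initial quantifier of each $\exists x\,\psi_j$ in it by $z_j$.
Apply Lemma \ref{lem:compare} to $\varphi_j=\psi_j^*$.

By induction on subformulas $\psi$, using (b) at stage quantifiers, we have for all $\bar u$ in $C$
\[C\models\psi(\bar u)\iff M\models\psi^*(\bar u,\bar a)\iff N\models\psi^*(\bar u,\bar b).\]
So the function giving the least witness of $\psi_j$ in $C$ is the restriction to $C$ of a function definable in $N$.
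By (a), for every $d\in C$ there is a least $d^+>d$ in $C$ which exceeds all these least witnesses, for all $j<n$ and all $\bar u$ whose stages are at most $d$.

Consider one of the translated comprehension formulas, with stage parameters at most $d_0\in C$, and put $d_{i+1}=d_i^+$.
Bound each stage quantifier that lies in the scope of exactly $i$ other stage quantifiers by $d_{i+1}$.
This does not change the subset of $\N$ that the formula defines in $C$.
The bounded formula can be evaluated in $M|d_{n+1}$, so this subset is computable from $h_{d_{n+1}}$.

Let $\mathcal C$ be the coded $\omega$-model of all sets recursively enumerable in a label of $C$.
It contains $X$, and we have shown that it satisfies the comprehension axioms used in the proof.
It also satisfies the basic axioms and induction.
By soundness, there is $Y\in\mathcal C$ with $\mathcal C\models\forall Z\,\eta(X,Y,Z)$.
Choose $a\in C$ with $X\oplus Y\leT\Th(M|a)$.
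If $\eta(X,Y,Z)$ failed for some $Z$, then $h_a$ would compute such a $Z$, which would belong to $\mathcal C$.
So $\forall Z\,\eta(X,Y,Z)$ is true.
\end{proof}

For the other direction we return to the setting of Section \ref{sec:trees} and work in $\Ztwo+\mathsf{DC}$.
The next two lemmas are schemes in the formula defining $v$.
Given a valuation $v$, a player $\plQ$ and a $\Sigma^0_2$ set $F$, define the \emph{derived valuation} $v^{\plQ,F}$ by setting $v^{\plQ,F}(S)=\plQ$ iff
\[S\text{ has a $\plQ$-restriction $U$ with }[U]\subseteq\Win_\plQ\cup F\text{ and }v(U)=\plQ.\]

\begin{lemma}\label{lem:derived}
If $v$ is a valuation, so is $v'=v^{\plQ,F}$.
\end{lemma}
\begin{proof}
Let $(W,(R^d)_d)$ be a $\plQ$-decomposition of $S$ with $v'(R^d)=\plQ$ for all $d$.
Choose witnesses $U^d\subseteq R^d$.
Let $U$ be obtained from $W$ by requiring $\plQ$ to stay in $U^d$ while the play is in $R^d$.
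Then $U$ is a $\plQ$-restriction of $S$, and $[U]\subseteq\Win_\plQ\cup F$ by (D3).
The pieces $U^d$, for $d\in U$, form a $\plQ$-decomposition of $U$.
Hence $v(U)=\plQ$, and so $v'(S)=\plQ$.

Now let $(W,(R^d)_d)$ be a $\plP$-decomposition of $S$ with $v'(R^d)=\plP$ for all $d$.
Let $U$ be any $\plQ$-restriction of $S$ with $[U]\subseteq\Win_\plQ\cup F$.
For $d\in U$, the tree $U\cap R^d$ is a $\plQ$-restriction of $R^d$ whose plays lie in $\Win_\plQ\cup F$, so $v(U\cap R^d)=\plP$.
These pieces, together with $U\cap W$, form a $\plP$-decomposition of $U$; condition (D2) persists because $U$ removes no move of $\plP$.
Hence $v(U)=\plP$.
As $U$ was arbitrary, $v'(S)=\plP$.
\end{proof}

Say that $v$ \emph{lets $\plQ$ secure $F$} if $v(S)=\plQ$ implies $v^{\plQ,F}(S)=\plQ$ for every $S$.

\begin{lemma}\label{lem:secure}
Let $v$ be a valuation, and let $F,F_0,F_1,\dots$ be $\Sigma^0_2$ sets with $(\bigcap_jF_j)\setminus F\subseteq\Win_\plP$.
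If $v'=v^{\plQ,F}$ lets $\plP$ secure every $F_j$, then $v$ lets $\plQ$ secure $F$.
\end{lemma}
\begin{proof}
We assume $v'(S)=\plP$ and prove $v(S)=\plP$.
By the hypothesis and Lemmas \ref{lem:derived} and \ref{lem:everywhere}, for each $j$, every tree of $v'$-value $\plP$ has a $\plP$-restriction $U$ such that
\[[U]\subseteq\Win_\plP\cup F_j\qquad\text{and}\qquad v'(U_q)=\plP\text{ for all }q\in U.\]
Call such a $U$ a \emph{$j$-refinement} of the tree.
Define $V$ and $\cut$ from $F$ and $\plQ$ as in Section \ref{sec:trees}.

Using $\mathsf{DC}$, we choose trees $W^d$, with root $d$, in rounds.
In round $0$, choose a $0$-refinement of $S$.
In round $j+1$, for each $W^d$ chosen in round $j$ and each minimal $q\in W^d\setminus\cut(W^d)$, choose a $(j+1)$-refinement $W^q$ of $(W^d)_q$.
Put $R^d=\cut(W^d)$ and $W=\bigcup_dR^d$.

The tree $W$ is a $\plP$-restriction of $S$, and the pieces $R^d$ partition it.
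A play changes piece only on visiting $V$, and hence only by a move of $\plQ$.
A play that changes piece infinitely often is outside $F$, and runs through a $j$-refinement for every $j$.
It therefore lies in $\Win_\plP$.
So we have a $\plP$-decomposition of $S$.
Each $R^d$ is a $\plQ$-restriction of $W^d$ with $[R^d]\subseteq F$, and $v'(W^d)=\plP$, so $v(R^d)=\plP$.
Hence $v(S)=\plP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:z2}]
By Lemma \ref{lem:z2ref}, Section \ref{sec:ref} and the conservativity of $\mathsf{DC}$, it suffices to construct proofs of $\Det3n$ in $\Ztwo+\mathsf{DC}$, primitive recursively in $n$.
Let the game be given by $B_0\subseteq\dots\subseteq B_n$, and put $B_{-1}=\emptyset$.
Let $\plQ_l$ be $\plII$ for even $l$ and $\plI$ for odd $l$, so that $\plQ_l$ loses the plays in $B_l\setminus B_{l-1}$.
We prove the following scheme by induction on $l\leq n$, outside the theory:
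\begin{quote}
every valuation lets $\plQ_l$ secure every $\Sigma^0_2$ set that includes the complement of $B_l$.
\end{quote}
Let $v$ and $F$ be given, and put $\plQ=\plQ_l$.
Write the complement of $B_{l-1}$ as an intersection of $\Sigma^0_2$ sets $F_j$.
Then $(\bigcap_jF_j)\setminus F\subseteq B_l\setminus B_{l-1}\subseteq\Win_\plP$.
The valuation $v^{\plQ,F}$ lets $\plP$ secure each $F_j$.
For $l=0$ this is trivial, as $F_j$ contains all plays; for $l>0$ it is the induction hypothesis, as $\plP=\plQ_{l-1}$.
Lemma \ref{lem:secure} completes the step.

Now take $l=n$, $\plQ=\plQ_n$, $F=\emptyset$ and $v=w_\plP$.
If $\plP$ does not win the game, we obtain a $\plQ$-restriction $U$ of the full tree such that $[U]\subseteq\Win_\plQ$ and $\plP$ does not win $U$.
By closed determinacy $\plQ$ wins $U$, and hence wins the game.

For a given $n$, this derivation consists of $n+1$ instances of the argument above.
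The formula defining each valuation is obtained from the previous one by a fixed substitution, with a new free variable for the code of $F$.
So the derivation is primitive recursive in $n$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.
The higher-order analogues of item (4) in \cite{AK} are proved using admissible levels of $L$, which suggests the following.
\begin{question}
Can Lemma \ref{lem:compare} be extended to towers with labels of higher type, so as to derive the reflection principles of \cite{AK} from determinacy?
\end{question}

\end{document}
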